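\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec,hyperref}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corr}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\titleformat{\subsubsection}[runin]{\itshape}{\thesubsubsection}{5pt}{}[\ --]
\renewcommand{\thesubsubsection}{(\alph{subsubsection})}

\newcommand{\SK}{\mathrm{SK}}
\newcommand{\SKb}{\mathbf{SK}}
\newcommand{\SLb}{\mathbf{SL}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}

\title{Specialising invariants of $\SKb_1$ by translation}
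\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{Mathematics Subject Classification:} 19B99 (12G05, 14C15, 16K50)\\
\textit{Keywords:} Reduced Whitehead group -- Cohomological invariants --
Severi--Brauer varieties}}

\begin{abstract}
Wouters \cite{Wou1} showed that degree $4$ cohomological invariants of $\SKb_1$
specialise from characteristic $0$ to characteristic $p$, even when $p$ divides the
index. We give a short proof that treats the tame and wild cases together. It uses
neither cycle modules nor the cohomology of the variety $\SLb_1(A)$. Instead we
translate the generic element, and observe that translations cannot move a cycle class of
codimension $2$ on the Severi--Brauer variety.
\end{abstract}

\section{Introduction}

Let $A$ be a central simple algebra over a field $k$. Its \textit{reduced Whitehead
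group} $\SK_1(A)$ is the kernel of the reduced norm $K_1(A)\to k^\times$. Extending
scalars gives a functor
\[ \SKb_1(A): E\mapsto \SK_1(A\otimes_k E), \]
which is a quotient of the algebraic group $G=\SLb_1(A)$. Wang \cite{Wan} proved that
this functor vanishes when the index is square-free, and Platonov \cite{Pla} found the
first algebras for which it does not. The converse of Wang's theorem was conjectured by
Suslin \cite{Sus1}; a proof appears in a recent preprint of Baek and Merkurjev \cite{BM}.

Elements of $\SK_1$ can be detected by \textit{cohomological invariants}. When the index
$r$ of $A$ is invertible in $k$, Suslin \cite{Sus2} constructed one with values in
$H^4(E,\mu_r^{\otimes 3})$ modulo the multiples of the Brauer class. Wouters removed the
condition on $r$. For $k$ of characteristic $p$, he lifts $A$ to an algebra $B_K$ over a
complete field $K$ of characteristic $0$. His main theorem \cite[Thm.~4.20]{Wou1} says
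that every degree $4$ invariant of $\SKb_1(B_K)$ specialises to a unique invariant of
$\SKb_1(A)$ with values in Kato's cohomology groups.

The obstruction to specialising is a residue of degree $3$. Wouters disposes of it by
showing that $G$ has no invariants of degree $3$. For this he makes Kato's groups into a
cycle module over a base of mixed characteristic, checking Rost's axioms with the help of
the norm residue theorem. He then applies Merkurjev's description of invariants
\cite{Mer} and computes the unramified $H^3$ of $G$, separately in the tame and wild
cases. The wild case combines Kahn's work \cite{Kah} with the $\mathcal K_2$-cohomology
of simply connected groups and the vanishing of $\Pic(G)$ and $\CH^2(G)$. We know of no
other proof.

The aim of this text is to prove the theorem without these steps. Let $\xi$ be the
generic element of the group and let $\tau_b$ be the automorphism of the function field
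given by translation by a point $b$. An invariant $\rho'$ is additive and functorial, so
over the function field
\begin{equation}\label{eq:idea}
\rho'(b)=\rho'(b\xi)-\rho'(\xi)=(\tau_b-1)\,\rho'(\xi).
\end{equation}
Hence there is no need to compute the residue of $\rho'(\xi)$: it suffices that
translations fix it. This residue vanishes once $A$ is split, so it can be read as a
cycle class of codimension $2$ on the Severi--Brauer variety. Such a class is a Chern
class, and it is therefore fixed by \textit{every} $k$-automorphism of the field of
scalars. Formula \eqref{eq:idea} also shows that the specialised invariant is functorial
and independent of all choices.

The statement, and the plan of lifting through Cohen rings with the theorems of Kato and
Platonov, are due to Wouters. Evaluation at the generic element comes from Merkurjev
\cite{Mer}, and \eqref{eq:idea} is his multiplicativity relation with one variable fixed.
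Suslin \cite{Sus2} already places his invariant in the kernel of restriction to the
function field of the Severi--Brauer variety. The link between the degree $3$ kernel and
cycles is a theorem of Peyre \cite{Pey}, and the study of these cycles through $K_0$
goes back to Merkurjev--Suslin \cite{MS} and Karpenko \cite{Kar}. What we add is the
combination of \eqref{eq:idea} with Proposition~\ref{prop:rigid}.

We first describe the value groups and the action of automorphisms on them
(Section~\ref{sec:coh}), and then prove the theorem (Section~\ref{sec:lift}). We close
with remarks on the choice of lifts and the scope of the method
(Section~\ref{sec:final}).

\subsubsection*{Notations}
The following data and conventions are kept throughout.
\begin{itemize}
\item $k$ is a field of characteristic $p>0$, and $A$ is a central simple $k$-algebra of
degree $d$ and arbitrary index $r=p^nm$, with $p\nmid m$. Its Severi--Brauer variety is
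$X$. We fix a finite Galois extension $\overline L/k$ splitting the $p$-primary component
of $[A]$.
\item A \textit{Cohen ring} is a complete discrete valuation ring with uniformiser $p$.
By Cohen's theorem \cite[Thm.~19.8.6]{EGA}, each field of characteristic $p$ is the
residue field of a Cohen ring, and each embedding between the residue fields of two Cohen
rings lifts to a local homomorphism. We fix a Cohen ring $R$ with residue field $k$ and
fraction field $K$. The finite \'etale $R$-algebra lifting $\overline L$ is $S$, and its
fraction field is $L$.
\item Over a complete discrete valuation ring, a central simple algebra over the residue
field lifts to an Azumaya algebra, uniquely up to isomorphism \cite[Thm.~6.1]{Gro}. Let
$B$ be the lift of $A$ to $R$. The $R$-group $\Gc=\SLb_1(B)$ is smooth with geometrically
integral fibres, and its special fibre is $G=\SLb_1(A)$.
\item An \textit{$R$-field} is an extension $F$ of $K$ or of $k$, and
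$B_F=B\otimes_RF$. The class of $b\in\Gc(F)$ in $\SK_1(B_F)$ is $[b]$. Subscripts denote
extension of scalars, and bars denote reduction. The Milnor $K$-groups of $F$ are
$K_j(F)$.
\item A \textit{triple} $(F,\Oc,E)$ is a complete discrete valuation ring $\Oc$, with
fraction field $F$ and residue field $E$, together with a local homomorphism $R\to\Oc$.
It is \textit{mixed} if $F$ has characteristic $0$, and it is a \textit{Cohen extension}
if $\Oc$ is a Cohen ring. Morphisms of triples are injective local homomorphisms of
$R$-algebras.
\item As in \cite{Wou1}, an \textit{invariant} is a natural transformation between
functors from the field extensions of the base field to abelian groups.
\end{itemize}

\section{Cohomology groups}\label{sec:coh}

In this section we recall the value groups and prove the three facts about them that we
need: Lemma~\ref{lem:split}, Corollary~\ref{cor:inj} and Proposition~\ref{prop:rigid}.

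\subsection{The value groups}

\subsubsection{Definition}
For an $R$-field $F$ and $j\geq1$, put
\[ H^j_r(F)=H^j(F,\Zb/r(j-1))=H^j_{p^n}(F)\oplus H^j_m(F). \]
This is Galois cohomology with coefficients in $\mu_r^{\otimes(j-1)}$, except that in
characteristic $p$ the summand $H^j_{p^n}(F)$ is Kato's group \cite{Kat}. These groups
form a graded module over $K_*(F)$, which we let act on the right. Kato's group is
generated by the products $\chi\cdot\{u_1,\dots,u_{j-1}\}$ with
$\chi\in H^1(F,\Zb/p^n)$. The group $H^2_r(F)$ is the $r$-torsion of $\Br(F)$, with
$\chi\cdot\{u\}$ corresponding to the cyclic algebra $(\chi,u)$.

\subsubsection{Kato's decomposition}
The next theorem is classical for the part prime to $p$ \cite[Part~I, \S7]{GMS}. For the
$p$-primary part see \cite[Thm.~3]{Kat} and, in equal characteristic,
\cite[Prop.~6.8]{Izh}.

\begin{thm}[Kato, Izhboldin]\label{thm:kato}
For each triple $(F,\Oc,E)$ and each $j\geq 1$ there is a homomorphism
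$i:H^j_r(E)\to H^j_r(F)$, natural in the triple, with the following properties.
\begin{enumerate}[(i)]
\item One has $i(x\cdot\{\bar u\})=i(x)\cdot\{u\}$ for $u\in\Oc^\times$. In degree $2$,
the map $i$ is given by lifting Azumaya algebras, so that $i[A_E]=[B_F]$. If
$\Oc=E[[t]]$, then $i$ is extension of scalars.
\item For $j\geq2$ and any uniformiser $\pi$, the map
\[ \Phi_\pi:H^j_r(E)\oplus H^{j-1}_r(E)\to H^j_r(F),\qquad
(x,y)\mapsto i(x)+i(y)\cdot\{\pi\} \]
is injective. Its image consists of the classes whose $p$-primary component vanishes
over the maximal unramified extension of $F$.
\end{enumerate}
\end{thm}

Explicitly, $i$ is inflation on $H^j_m$. On $H^j_{p^n}$ it sends
$\chi\cdot\{\bar u_1,\dots,\bar u_{j-1}\}$ to $\tilde\chi\cdot\{u_1,\dots,u_{j-1}\}$,
where $\tilde\chi$ is the unramified character lifting $\chi$.

\subsubsection{Relative version}
Let $Z^j(F)\subset H^j_r(F)$ be the group of classes whose $p$-primary component vanishes
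over each factor of the \'etale $F$-algebra $F\otimes_RS$. We have $[A]\in Z^2(k)$, hence
$[B_K]=i[A]\in Z^2(K)$, and so $[B_F]\in Z^2(F)$ for every $R$-field $F$. For $j\geq 2$
put
\[ M^j(F)=Z^j(F)\big/\bigl([B_F]\cdot K_{j-2}(F)\bigr). \]
These groups are functorial in $F$ and again form a $K_*(F)$-module. Separating the
$p$-primary part from the rest, one sees that $M^j(F)$ is the group of
\cite[Def.~4.19]{Wou1}. It is written there as $H^j_{r,L,A}(F)$ if $F\supset k$, and as
$H^j_{r,L,B_K}(F)$ if $F\supset K$. The following lemma corresponds to
\cite[Prop.~4.10]{Wou1} and its tame analogue.

\begin{lemma}\label{lem:split}
For each triple $(F,\Oc,E)$ with uniformiser $\pi$ and each $j\geq3$, the map $\Phi_\pi$
induces an isomorphism $M^j(E)\oplus M^{j-1}(E)\cong M^j(F)$.
\end{lemma}

\begin{proof}
The ring $\Oc\otimes_RS$ is a product of unramified extensions $\Oc_\nu$ of $\Oc$. They
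give triples $(F_\nu,\Oc_\nu,E_\nu)$ with uniformiser $\pi$, and
$F\otimes_RS=\prod F_\nu$, $E\otimes_RS=\prod E_\nu$. By Theorem~\ref{thm:kato}~(ii) for
$F$, the group $Z^j(F)$ lies in the image of $\Phi_\pi$. By the same statement for
$F_\nu$, the $p$-primary component of $\Phi_\pi(x,y)$ vanishes over $F_\nu$ if and only
if those of $x$ and $y$ vanish over $E_\nu$. So $\Phi_\pi$ maps
$Z^j(E)\oplus Z^{j-1}(E)$ isomorphically onto $Z^j(F)$.

The group $K_{j-2}(F)$ is generated by the symbols $\{u_1,\dots,u_{j-2}\}$ and
$\{u_1,\dots,u_{j-3},\pi\}$, where the $u$'s are units. By Theorem~\ref{thm:kato}~(i),
$\Phi_\pi$ therefore maps $[A_E]\cdot K_{j-2}(E)\oplus[A_E]\cdot K_{j-3}(E)$ onto
$[B_F]\cdot K_{j-2}(F)$.
\end{proof}

\begin{corr}\label{cor:inj}
For each extension $E/k$ and each $j\geq 3$, the map $M^j(E)\to M^j(E(G))$ is injective.
\end{corr}

\begin{proof}
By the lemma, $M^j(E)$ injects into $M^j(E((t)))$, and hence into $M^j(E(t))$. By
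induction it injects into $M^j(E(t_1,\dots,t_N))$ for all $N$. Now the morphism
\[ \mathbf{GL}_1(A)\to G,\qquad a\mapsto a^d/\Nrd(a) \]
is dominant, because over an algebraic closure it restricts to the $d$-th power map on a
maximal torus of $G$, and so reaches all diagonalisable elements. Thus $E(G)$ embeds over
$E$ in $E(t_1,\dots,t_{d^2})$.
\end{proof}

\subsection{Link with the Severi--Brauer variety}

We use the following description of a kernel in degree $3$. It is the Severi--Brauer case
of \cite[Thm.~2.1]{Pey}; see also \cite[\S7]{Kah}. It holds in every characteristic, with
$H^3(E,\QZ(2))$ the direct limit of the groups $H^3(E,\Zb/N(2))$ over all $N$.

\begin{thm}[Peyre]\label{thm:peyre}
Let $C$ be a central simple algebra over a field $E$, with Severi--Brauer variety $Y$.
There is a canonical isomorphism
\[ \frac{\ker\bigl[H^3(E,\QZ(2))\to H^3(E(Y),\QZ(2))\bigr]}{[C]\cdot E^\times}
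\;\cong\;\CH^2(Y)_{\mathrm{tors}}. \]
\end{thm}

\begin{rem}
We only need that the left-hand side embeds in $\CH^2(Y)$, compatibly with isomorphisms
of pairs $(E,Y)$. To show what this citation involves, we recall where the embedding comes
from. For Lichtenbaum's complex $\Gamma(2)$ one has
$\mathbb H^4(E,\Gamma(2))=H^3(E,\QZ(2))$ and an exact sequence \cite[Thm.~1.1]{Kah}
\[ 0\to\CH^2(Y)\to\mathbb H^4(Y,\Gamma(2))\to H^3(E(Y),\QZ(2)). \]
One pulls classes back from $E$ to $Y$, which involves no choice. Since $Y$ is a form of
projective space, the kernel of this pull-back is the image of a single Hochschild--Serre
differential, namely $e\mapsto\pm[C]\cdot\{e\}$ on $E^\times$. So the input is the theory
of \cite{Kah}, on which \cite{Wou1} also relies, applied to a twisted projective space in
place of a semisimple group.
\end{rem}

The next proposition is the key to the proof.

\begin{prop}\label{prop:rigid}
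Let $E/k$ be a field extension, and let $\beta\in M^3(E)$ vanish in $M^3(E(X))$. Then
$\sigma(\beta)=\beta$ for every $k$-automorphism $\sigma$ of $E$.
\end{prop}

\begin{proof}
The kernel of $H^3_r(E)\to H^3(E,\QZ(2))$ is $H^2(E,\QZ(2))/r$. It is zero, since
$H^2(E,\QZ(2))=K_2(E)\otimes\QZ$ is divisible \cite{MS,BK}. So $M^3(E)$ is a subgroup of
$H^3(E,\QZ(2))/([A_E]\cdot E^\times)$. Moreover $M^3(E(X))\subset H^3_r(E(X))$, because
$E(X)$ splits $A$. Thus $\beta$ lies in the left-hand side of Theorem~\ref{thm:peyre} for
$C=A_E$. The automorphism $\sigma$ acts on the pair $(E,X_E)$, and it remains to see that
it acts trivially on $\CH^2(X_E)$.

Let $E_s$ be a separable closure of $E$. By Quillen \cite[\S8, Thm.~4.1]{Qui}, the group
$K_0(X_E)\cong\bigoplus_{l=0}^{d-1}K_0(A_E^{\otimes l})$ is torsion-free. By the transfer
argument it therefore embeds in $K_0(X_{E_s})$. Extend $\sigma$ to $E_s$. The variety
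$X_{E_s}$ is a projective space, and $\sigma$ fixes the ample generator $\Oc(1)$ of its
Picard group. The classes $[\Oc(l)]$ generate $K_0(X_{E_s})$, so $\sigma$ acts trivially
on this group, and hence on $K_0(X_E)$.

Finally, $[V]=-c_2([\Oc_V])$ for each integral closed subscheme $V\subset X_E$ of
codimension $2$ \cite[Ex.~15.3.1, 15.3.6]{Ful}. As $c_2$ commutes with $\sigma$, the
class $[V]$ is fixed.
\end{proof}

\section{The lift}\label{sec:lift}

\subsection{The strategy}

We evaluate the given invariant once, at the generic element of $\Gc$.
Lemma~\ref{lem:split} decomposes the value into classes $\alpha\in M^4(k(G))$ and
$\beta\in M^3(k(G))$. Then we proceed in three steps.
\begin{enumerate}[(i)]
\item \textit{Split the algebra.} This shows that Proposition~\ref{prop:rigid} applies to
$\beta$.
\item \textit{Translate.} In formula \eqref{eq:idea} the contribution of $\beta$ cancels,
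so the values of the invariant have no residue.
\item \textit{Read off the invariant.} What remains is $(\tau_{\bar b}-1)\alpha$, which
involves only objects of characteristic $p$.
\end{enumerate}

\subsection{Basic objects}

\subsubsection{Reduced Whitehead groups}
The groups $\SK_1$ in the two characteristics are related by the following theorem
\cite[Thm.~3.12, Cor.~3.13]{Pla}.

\begin{thm}[Platonov]\label{thm:plat}
Let $D$ be a central division algebra over a complete discretely valued field $F$.
Suppose that its valuation ring $\Dc$ is an Azumaya algebra over the valuation ring of
$F$, and let $\overline D$ be the residue division algebra. Then reduction of elements of
reduced norm $1$ induces an isomorphism $\SK_1(D)\cong\SK_1(\overline D)$.
\end{thm}

We pass to matrix algebras as in \cite[Cor.~3.3]{Wou1}, keeping track of elements.

\begin{corr}\label{cor:plat}
Let $(F,\Oc,E)$ be a mixed triple. Then $B_F$ and $A_E$ have the same index, each element
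of $\SK_1(B_F)$ is of the form $[b]$ with $b\in\Gc(\Oc)$, and $[b]\mapsto[\bar b]$ defines
an isomorphism $s:\SK_1(B_F)\to\SK_1(A_E)$.
\end{corr}

\begin{proof}
Write $A_E\cong \mathrm{Mat}_l(\overline D)$ with $\overline D$ a division algebra, and
lift $\overline D$ to an Azumaya $\Oc$-algebra $\Dc$. By uniqueness of lifts we may
identify $B\otimes_R\Oc$ with $\mathrm{Mat}_l(\Dc)$. Each non-zero element of
$D=\Dc\otimes_\Oc F$ is a unit of $\Dc$ times a power of a uniformiser. So $D$ is a
division algebra with valuation ring $\Dc$, and the indices agree.
Theorem~\ref{thm:plat} and Morita invariance give an isomorphism $s$. The matrices
$b=\mathrm{diag}(z,1,\dots,1)$ with $z\in\Dc^\times$ and $\Nrd(z)=1$ represent all of
$\SK_1(B_F)$, and they satisfy $s[b]=[\bar b]$. Since $\Dc$ is local, any $b\in\Gc(\Oc)$
is the product of such a matrix and of elementary matrices over $\Dc$. The latter have
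trivial class over both $F$ and $E$.
\end{proof}

\subsubsection{The generic element}
Let $(F,\Oc,E)$ be a mixed triple with uniformiser $\pi$. The scheme $\Gc_\Oc$ is smooth
over $\Oc$ with integral special fibre. Its local ring at the generic point of that fibre
is therefore a discrete valuation ring with uniformiser $\pi$ and residue field $E(G)$.
Completing it gives a mixed triple
\[ (F^\sharp,\Oc^\sharp,E(G)). \]
We write $\xi\in\Gc(\Oc^\sharp)$ for the tautological point. For $\Oc=R$ we obtain a
Cohen extension $(K^\sharp,R^\sharp,k(G))$. In general, the two projections of
$\Gc_\Oc=\Gc\times_R\mathrm{Spec}\,\Oc$ give morphisms of triples
\[ R^\sharp\longrightarrow\Oc^\sharp\longleftarrow\Oc, \]
and the first one sends $\xi$ to $\xi$.

Left translation by $b\in\Gc(\Oc)$ is an $\Oc$-automorphism of $\Gc_\Oc$, so it fixes the
generic point of the special fibre. It thus induces an $\Oc$-automorphism $\tau_b$ of the
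triple $(F^\sharp,\Oc^\sharp,E(G))$, with
\begin{equation}\label{eq:tau}
\tau_b(\xi)=b\,\xi .
\end{equation}
Likewise, each $a\in G(E)$ defines an $E$-automorphism $\tau_a$ of $E(G)$, and $\tau_b$
reduces to $\tau_{\bar b}$.

\subsection{The lift}

We can now prove \cite[Thm.~4.20]{Wou1}, and with it the tame and wild cases
\cite[Thms.~3.11, 4.16]{Wou1}. The last sentence of the statement is a small addition.

\begin{thm}\label{thm:main}
Let $\rho':\SKb_1(B_K)\to M^4$ be an invariant over $K$. There is a unique invariant
$\rho:\SKb_1(A)\to M^4$ over $k$ such that the diagram
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\SK_1(A_E)\ar[r]^-{\rho_E} & M^4(E)\ar[d]^{i}\\
\SK_1(B_F)\ar[u]^{s}_{\cong}\ar[r]_-{\rho'_F} & M^4(F)
}}
\end{equation}
commutes for every Cohen extension $(F,\Oc,E)$. The diagram then commutes for every mixed
triple, whatever its ramification.
\end{thm}

\begin{proof}
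By Lemma~\ref{lem:split} we can write
\begin{equation}\label{eq:generic}
\rho'_{K^\sharp}[\xi]=i(\alpha)+i(\beta)\cdot\{p\},\qquad
\alpha\in M^4(k(G)),\quad\beta\in M^3(k(G)).
\end{equation}
For an extension $E/k$ and $a\in G(E)$, put
\[ \Delta_E(a)=(\tau_a-1)\,\alpha_{E(G)}\in M^4(E(G)). \]

\textit{(i) The class $\beta$ vanishes over $k(G)(X)$.}
By Cohen's theorem there are a Cohen ring $W$ with residue field $k(G)(X)$ and a local
homomorphism $R^\sharp\to W$ lifting the inclusion of $k(G)$. The algebra $B\otimes_RW$
is split, because its reduction is. So $[\xi]$ vanishes over the fraction field of $W$,
and hence so does the class \eqref{eq:generic}. As $p$ is a uniformiser of $W$,
Lemma~\ref{lem:split} gives $\beta_{k(G)(X)}=0$.

It follows that $\beta_{E(G)}$ vanishes over $E(G)(X)$ for every $E/k$.
Proposition~\ref{prop:rigid}, applied to the field $E(G)$, now gives
\begin{equation}\label{eq:beta}
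(\tau_a-1)\,\beta_{E(G)}=0\qquad\text{for all }a\in G(E).
\end{equation}

\textit{(ii) The values of $\rho'$ have no residue.}
Let $(F,\Oc,E)$ be a mixed triple with uniformiser $\pi$, and let $b\in\Gc(\Oc)$. The map
$\rho'_{F^\sharp}$ is a homomorphism and commutes with the $K$-automorphism $\tau_b$.
Using \eqref{eq:tau}, \eqref{eq:generic} and \eqref{eq:beta} in turn, we find
\begin{align*}
(\rho'_F[b])_{F^\sharp}
&=\rho'_{F^\sharp}[b\xi]-\rho'_{F^\sharp}[\xi]=(\tau_b-1)\,\rho'_{F^\sharp}[\xi]\\
&=i\bigl((\tau_{\bar b}-1)\alpha_{E(G)}\bigr)
 +i\bigl((\tau_{\bar b}-1)\beta_{E(G)}\bigr)\cdot\{p\}\\
&=i\bigl(\Delta_E(\bar b)\bigr).
\end{align*}
Write $\rho'_F[b]=i(x)+i(y)\cdot\{\pi\}$ with $x\in M^4(E)$ and $y\in M^3(E)$. Since
$\pi$ is also a uniformiser of $\Oc^\sharp$, Lemma~\ref{lem:split} for $F^\sharp$ gives
$x_{E(G)}=\Delta_E(\bar b)$ and $y_{E(G)}=0$. Then $y=0$ by Corollary~\ref{cor:inj}, so
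\begin{equation}\label{eq:value}
\rho'_F[b]=i(x)\qquad\text{with}\qquad x_{E(G)}=\Delta_E(\bar b).
\end{equation}

\textit{(iii) The invariant $\rho$.}
Given $E/k$, choose a mixed triple $(F,\Oc,E)$; by Cohen's theorem there is even a Cohen
extension with residue field $E$. By Corollary~\ref{cor:plat} and \eqref{eq:value}, the
map $\rho'_F$ takes values in the image of $i$, and $i$ is injective by
Lemma~\ref{lem:split}. So exactly one homomorphism $\rho_E$ makes \eqref{eq:square}
commute. In particular $\rho$ is unique.

Each $a\in G(E)$ lifts to $\Gc(\Oc)$ by Hensel's lemma, so \eqref{eq:value} yields
\begin{equation}\label{eq:formula}
(\rho_E[a])_{E(G)}=\Delta_E(a)\qquad\text{for all }a\in G(E).
\end{equation}
The classes $[a]$ exhaust $\SK_1(A_E)$, so this formula determines $\rho_E$ by
Corollary~\ref{cor:inj}. Its right-hand side does not involve the triple. Hence the same
$\rho_E$ makes \eqref{eq:square} commute for all mixed triples with residue field $E$.

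Finally, let $f:E\to E'$ be a $k$-embedding. It extends to a $k(G)$-embedding
$f:E(G)\to E'(G)$ with $f\circ\tau_a=\tau_{f(a)}\circ f$. Therefore
$f(\Delta_E(a))=\Delta_{E'}(f(a))$. By \eqref{eq:formula} and Corollary~\ref{cor:inj} we
get $f(\rho_E[a])=\rho_{E'}[f(a)]$, so $\rho$ is an invariant.
\end{proof}

Suslin's invariant in positive characteristic \cite[Cor.~4.21]{Wou1} follows, by the same
deduction as in that paper.

\begin{corr}
Suslin's invariant of $B_K$ specialises to a unique invariant $\SKb_1(A)\to M^4$.
\end{corr}

\begin{proof}
For $F\supset K$, Suslin's invariant takes values in
$H^4_r(F)/([B_F]\cdot K_2(F))$ \cite{Sus2,MS}. We must check that they lie in the
subgroup $M^4(F)$. Over a factor $F'$ of $F\otimes_KL$, the index of $B_{F'}$ is prime to
$p$, and it annihilates both $[B_{F'}]$ and $\SK_1(B_{F'})$. So the $p$-primary part of
the value group over $F'$ is $H^4_{p^n}(F')$, and the invariant has zero component in it.
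Theorem~\ref{thm:main} therefore applies.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{The choice of a Cohen extension}

In \cite{Wou1}, two Cohen extensions with the same residue field are compared through
Cohen's theorem. The isomorphism obtained in this way cannot always be taken $R$-linear,
whereas $\rho'$ is functorial only for $K$-embeddings. For example, take $u\in R^\times$
with $\bar u\notin k^p$. The Cohen rings
\[ R[t]/(t^p-u)\qquad\text{and}\qquad R[t]/(t^p-(1+p)u) \]
have the same residue field. An $R$-isomorphism between them would give a solution of
$z^p=1+p$ in a Cohen ring. This is impossible, as $\bar z=1$ forces
$z^p\equiv1\pmod{p^2}$. Formula \eqref{eq:formula} proves independence of the choice
without comparing the two rings.

\subsection{Scope of the method}

The same argument shows directly that every invariant $\theta:\SKb_1(A)\to M^3$ is zero.
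Indeed, let $\bar\xi\in G(E(G))$ be the generic element. Then $\theta[\bar\xi]$ vanishes
over $E(G)(X)$, so Proposition~\ref{prop:rigid} gives
$(\theta[a])_{E(G)}=(\tau_a-1)\theta[\bar\xi]=0$ for all $a\in G(E)$, and
Corollary~\ref{cor:inj} concludes.

On the way to his theorem, Wouters proves this vanishing for all invariants of
$\SLb_1(A)$. The theorem does not need that stronger statement, and we have not reproved
it. It is relevant to the later variant \cite[Thm.~2.4]{Wou2}, in which the value groups
are formed with an arbitrary integer multiple of $[A]$ in place of $[A]$. We make no claim
about that variant.

\end{document}
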